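\documentclass{amsart}
\usepackage{amssymb}
\usepackage[text={6.5in,9in},centering]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ce}{ce}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\newcommand{\M}{\overline{M}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\U}{\M_{g,n}^{\leqslant k}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title[Top cohomology of moduli spaces]{The top cohomology of moduli spaces of curves with few rational components}
\author{Claude}
\date{Autonomous unpublished manuscript}

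\begin{document}

\begin{abstract}
Let $\U$ be the moduli space of stable $n$-pointed curves of genus $g$ with at most $k$ rational components. The expected bound for its cohomological excess is $g-1+k$. For $n=k=0$, Chaudhuri reached this value with a sheaf supported on the hyperelliptic locus. We show that the constant sheaf reaches it for all $g$, $n$ and $k$, with exactly eight exceptions. Outside these cases the rational cohomological dimension of $\U$ is $4g-4+n+k$. When $\U$ is not complete, its top Betti number is $g!\,n!$ up to an exponential factor.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. Following Graber and Vakil \cite{GV}, let $\U\subset\M_{g,n}$ be the open set of stable curves with at most $k$ components of geometric genus $0$. The question studied here is whether the following bound is attained.

\begin{conjecture}\label{conj}
The cohomological excess of $\U$ is at most $g-1+k$.
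\end{conjecture}

\begin{definition}
The \textbf{cohomological excess} $\ce(X)$ of a variety is the least integer $e$ such that $H^i(X,\mathcal F)=0$ for every constructible sheaf $\mathcal F$ and every $i>e+\dim\supp\mathcal F$.
\end{definition}

The definition and the bound come from Looijenga's preprint \cite{Lo}. We state the bound as a conjecture, as in \cite{Ch}. It would follow from the conjecture of Roth and Vakil \cite{RV} that the affine stratification number of $\U$ is at most $g-1+k$. Chaudhuri \cite{Ch} proved that $\ce(\M_g^{\leqslant0})\geq g-1$. His sheaf is supported on the hyperelliptic locus, and is the direct image of the constant sheaf on a cover of degree $(2g+2)!$.

For a sheaf with full support, the conjecture allows cohomology up to degree
\[
(3g-3+n)+(g-1+k)=4g-4+n+k .
\]
Mondello \cite{Mo} deduced this bound for local systems from Harer's theorem \cite{Ha}. The case of smooth curves gives no reason to expect constant coefficients to attain it. Harer's bound for $M_g$ is $4g-5$, but $H^{4g-5}(M_g,\Q)=0$ by Church, Farb and Putman \cite{CFP} and Morita, Sakasai and Suzuki \cite{MSS}. Classes in that degree appear on level covers \cite{FP,BBP}. The spaces $\U$ are simply connected in genus at least $2$ \cite[Appendix]{Mo}, so they have no such unramified covers.

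Throughout we assume that $2g-2+n>0$, that $0\leq k\leq 2g-2+n$, and that $k\geq1$ if $g=0$. This covers all the non-empty spaces $\U$. Put
\[
b(g,n,k)=\dim H^{4g-4+n+k}\bigl(\U,\Q\bigr).
\]

\begin{theorem}\label{thm:main}
We have $b(g,n,k)\neq0$ if and only if $(g,n,k)$ is not one of
\begin{equation}\label{eq:exc}
(1,1,0),\ (1,2,0),\ (2,0,0),\ (2,1,0),\ (2,1,1),\ (3,0,0),\ (3,0,1),\ (3,0,2).
\end{equation}
In particular, if $g+n\geq4$, the rational cohomological dimension of $\U$ is $4g-4+n+k$ for every $k$.
\end{theorem}

We also find the size of the top group, uniformly in $k$.

\begin{theorem}\label{thm:growth}
There is an absolute constant $C$ such that, for $g+n\geq4$ and $k<2g-2+n$,
\[
C^{-(g+n)}\,g!\,n!\ \leq\ b(g,n,k)\ \leq\ C^{g+n}\,g!\,n! .
\]
\end{theorem}

For $k=2g-2+n$ the space is all of $\M_{g,n}$, and $b=1$. Chaudhuri's inequality extends to the whole range:

\begin{corollary}\label{cor}
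For all $g,n,k$, including those in \eqref{eq:exc}, we have $\ce(\U)\geq g-1+k$.
\end{corollary}

\noindent\emph{Remark.} The corollary by itself has a local proof, given in Section~\ref{sec:local}, which we need for the eight exceptions. The theorems are global, and the difficulty in them is that the symmetries of a dual graph can cancel the locally defined classes. We neither use nor prove Conjecture~\ref{conj} or the conjecture of Roth and Vakil.

\medskip
From \cite{Ch} we take the idea of producing classes as coboundaries of Lie words, placed on a stratum just outside the open set. Between strata with only rational components, this coboundary is the differential of Kontsevich's Lie graph complex \cite{Ko}. When a loop is smoothed, it is a version of the trace of Enomoto and Satoh \cite{ES}, whose graphical form is due to Conant \cite{Co}. The classes that we use in genus one are dual to the top weight classes of Chan, Galatius and Payne \cite{CGP}. We prove what we need about these maps directly.

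\section{Combinatorial Preliminaries}

\subsection{Graphs}
A vertex $v$ of a stable graph $G$ of type $(g,n)$ has a genus $h_v$ and $m_v$ flags. It is \textbf{rational} if $h_v=0$, and $r(G)$ is the number of rational vertices. Contracting an edge never increases $r(G)$. We write
\[
\chi=2g-2+n=\sum_v(2h_v-2+m_v).
\]
Thus $G$ has at most $\chi$ vertices, and $\sum_v(2h_v+m_v)\leq3\chi$.

A vertex is \textbf{trivalent} if $(h_v,m_v)=(0,3)$. Let $t(g,n)$ be the number of graphs of type $(g,n)$ with only trivalent vertices. To attach a \textbf{tail} of genus $h\geq1$ to a flag is to join the flag to the leg of such a graph of type $(h,1)$. A tail of genus $0$ is just a leg. To attach a \textbf{tripod} to three flags is to join them to one new trivalent vertex.

We write $x\succeq y$ if $x\geq C^{-(g+n)}y$ for some absolute constant $C$.

\begin{lemma}\label{lem:count}
$t(g,n)\succeq g!\,n!$.
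\end{lemma}

\begin{proof}
Let $g\geq1$. Take a cycle with $2g-1$ vertices, put a leg on one vertex, and match the others in pairs by edges. There are at least $(g-1)!$ matchings. A trivalent graph on these vertices has at most $2^{2g-1}$ oriented Hamiltonian cycles, so $t(g,1)\geq (g-1)!/2^{2g-1}$. Inserting a new leg on an old one gives $t(g,n+1)\geq n\,t(g,n)$. Attaching a tail of genus $1$ gives $t(g,0)\geq t(g-1,1)/g$ for $g\geq2$. Finally $t(0,3)=1$.
\end{proof}

\subsection{Cyclic words}
All letters are odd. For words $u,v$ of lengths $|u|,|v|$ put $[u,v]=uv-(-1)^{|u||v|}vu$. A \textbf{cyclic word} $(w)$ is a word taken modulo
\[
(uv)=(-1)^{|u||v|}(vu).
\]
For a set $I$ of $m$ letters, let $\mathcal C(I)$ be the $\Q$-span of the cyclic words that use each letter once. Permutations of $I$ act by substitution. Let $\bar w$ be the reverse of $w$, and define an involution of $\mathcal C(I)$ by
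\[
\rho(w)=\epsilon_m(\bar w),\qquad \epsilon_m=(-1)^{(m-1)(m-2)/2}.
\]
Put
\[
\Lambda(x_1\cdots x_m)=\bigl([\cdots[[x_1,x_2],x_3],\dots,x_{m-1}]\,x_m\bigr).
\]
The terms of the bracket are obtained by starting from $x_1$ and adding each subsequent letter on the left or on the right. Let $\mathcal L(I)\subset\mathcal C(I)$ be the span of these elements. By the Jacobi identity and the relation $([u,v]w)=(u[v,w])$, it contains $(LL')$ whenever $L$ and $L'$ are Lie monomials in complementary subsets of $I$.

\subsection{Chord diagrams}
Suppose that $I$ consists of $\ell\geq1$ pairs and $s$ single letters $z_1,\dots,z_s$, with $2\ell-2+s\geq3$. Let $B_\ell=S_2\wr S_\ell$ be the symmetry group of the pairs, and let $A\subset S_s$ be a subgroup. Let $\mathcal D(\ell,s,A)$ be the space of coinvariants of $\mathcal C(I)$ under $B_\ell\times A$.

We write the two members of a pair with the same letter. So $\mathcal D(\ell,s,A)$ is spanned by \textbf{diagrams}: cyclic words up to renaming the pairs and permuting the single letters by $A$. A diagram is zero exactly when it has a rotational symmetry of sign $-1$. The others form a basis, up to sign.

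For a paired letter $y$, let $\Delta_y$ send $(yyw)$ to $(w)$, and send a word in which the two $y$'s are not cyclically adjacent to $0$. The sum over all pairs is a map
\[
\Delta=\sum_y\Delta_y\colon\mathcal D(\ell,s,A)\to\mathcal D(\ell-1,s,A).
\]
Let $\rk(\ell,s,A)$ be the rank of $\Delta$ on the image of $\mathcal L(I)$.

\begin{lemma}\label{lem:words}
\leavevmode
\begin{enumerate}
\item If $\ell+s\geq4$, then $\rk(\ell,s,\{1\})\geq1$.
\item $\rk(\ell,4,S_3)\geq1$ for all $\ell\geq1$.
\item If $\ell\geq9$, then $\rk(\ell,s,A)\geq(\ell-6)!$ for all $s$ and $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $\omega$ for a block $yy$, using a new pair at each occurrence. We have $[[u,y],y]=[u,\omega]$. So if $\omega$ occurs in $W$ away from the first and last letters, it moves as one block in $\Lambda(W)$. Deleting it contributes nothing to $\Delta\Lambda(W)$, because $[u,1]=0$.

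Let $w$ have length $m$. The two $x$'s are adjacent in just two terms of $\Lambda(xwx)$, namely $(xwx)$ and $(-1)^{m(m+3)/2}(\bar wxx)$. Hence
\begin{equation}\label{eq:delta}
\Delta_x\Lambda(xwx)=(-1)^{m+1}(1+\rho)(w).
\end{equation}
If $w$ is made of single letters and blocks $\omega$, this is all of $\Delta\Lambda(xwx)$.

For (2), write $t$ for each of the three letters permuted by $S_3$, and take $w=zttt\,\omega^{\ell-1}$. It has no rotational symmetry. For $\ell\geq2$ it is not the same diagram as its reverse. For $\ell=1$ we have $\rho(zttt)=-(tttz)=(zttt)$. In both cases \eqref{eq:delta} is non-zero.

For (1), first take $w=z_1\cdots z_s\,\omega^{\ell-1}$. Its symmetries are rotations through an even number of places, so $(w)\neq0$. If $s\geq2$, it is not the same diagram as its reverse. If $s\leq1$, then $\rho(w)=(-1)^{\ell+s}(w)$. This proves (1) unless $s\leq1$ and $\ell+s\geq5$ is odd.

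In that case put $u=\omega^{\ell-4}$ if $s=0$, and $u=\omega^{(\ell-4)/2}z_1\omega^{(\ell-4)/2}$ if $s=1$. The word $u$ is non-empty, and $\bar u=u$ up to renaming. Using digits as letters in $\tau$, set
\[
W=y_4y_3y_2y_1y_4y_3y_2\,u\,y_1,\qquad \tau=123132 .
\]
The diagram $(u\tau)$ has no rotational symmetry. We claim that its coefficient in $\Delta\Lambda(W)$ is odd.

A term of $\Lambda(W)$ has the form $\pm(u'Pu''y_1)$, where $P$ is a word in the first seven letters and the blocks of $u$ are shared between $u'$ and $u''$. Only the deletion of one of the $y_i$ matters. As $\tau$ has no adjacent equal letters, the result can be $\pm(u\tau)$ only if the blocks of $u$ are consecutive in it. This forces $u'$ or $u''$ to be empty. So the relevant terms are $\pm(uQ)$, where $Q$ is built by adding $y_4,y_3,y_2,y_1,y_4,y_3,y_2,y_1$ in turn on the left or right, and $Q$ must be $\tau$ with a block $00$ inserted.

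Reverse the building process. We must count the ways to insert $00$ in $\tau$ and then remove letters from the two ends, so that the first four letters removed are distinct and the last four come off in the same order. After four steps there remains a window of four distinct letters. It consists of a $0$ at one end, together with one of the subwords $123$, $231$, $132$ of $\tau$. The six possibilities are listed below with the window underlined. Next to each are the orders of removal that work both outside and inside the window.
\[
\begin{array}{l|l@{\qquad\qquad}l|l}
0\,\underline{0123}\,132&\text{none}&\underline{1230}\,0132&\text{none}\\
10\,\underline{0231}\,32&1023&1\,\underline{2310}\,032&2310,\ 2301\\
1230\,\underline{0132}&\text{none}&123\,\underline{1320}\,0&0123,\ 1023
\end{array}
\]
The coefficient is therefore a sum of five signs. This proves the claim, and (1).

For (3) we may take $A=S_s$, since passing to a quotient cannot increase the rank. Write $z$ for every single letter. The \textbf{reduction} $R$ of a diagram erases cyclically adjacent pairs $yy$ until none is left. The surviving letters do not depend on the order of erasure. We fix the sign by first rotating a surviving letter to the front, and put $R=0$ if nothing survives. The choice of that letter does not matter, because consecutive survivors are separated by an even number of letters.

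Put $e=\ell-6\geq3$. For $\sigma\in S_e$ let
\[
v_\sigma=\tau\,z^s\,y_0y_1\cdots y_e\,y_0\,y_{\sigma(1)}\cdots y_{\sigma(e)} .
\]
The innermost bracket of $\Lambda(x\,\omega\,v_\sigma\,x)$ is $x\omega-\omega x$. So for each pair $y$ of $v_\sigma$, the terms of $\Delta_y\Lambda(x\omega v_\sigma x)$ cancel in twos under $R$. By \eqref{eq:delta},
\[
R\,\Delta\Lambda(x\,\omega\,v_\sigma\,x)=\pm(v_\sigma)\pm(\bar v_\sigma).
\]
Draw the pairs of $v_\sigma$ as chords of a circle. They form two connected groups of crossing chords, of sizes $3$ and $e+1\geq4$. This locates $\tau$ in the diagram. Since $\bar\tau$ is not a renaming of $\tau$, it also fixes the direction of reading. So the $2\,e!$ diagrams $(v_\sigma)$, $(\bar v_\sigma)$ are distinct and have no symmetry, and (3) follows.
\end{proof}

\section{Curves with few rational components}

Cohomology has rational coefficients unless others are shown. We set
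\[
U=\U,\qquad j=\chi-k .
\]
Since $U$ is a rational homology manifold, Poincar\'e duality gives $b(g,n,k)=\dim H^j_c(U)$.

\subsection{Strata}
Let $M_G$ be the stratum of curves with dual graph $G$. It is the quotient of $\prod_vM_{h_v,m_v}$ by $\Aut(G)$. Put
\[
P(0,m)=H_c^{m-3}(M_{0,m}),\qquad P(h,m)=H_c^{2h-2+m}(M_{h,m})\quad(h\geq1).
\]
Harer \cite{Ha} proved that the mapping class group $\Gamma_{h,m}$ is a virtual duality group. Its virtual cohomological dimension is $4h-4+m$ if $h,m\geq1$, is $4h-5$ if $m=0$, and is $m-3$ if $h=0$. By Poincar\'e duality, the compactly supported cohomology of $M_{h,m}$ vanishes below the degree of $P(h,m)$, and $P(h,0)=0$. Applied to products, Harer's theorem gives
\[
H_c^i(M_G)=0\qquad\text{for }i<\chi-r(G),
\]
also with coefficients in any rational local system on the orbifold $M_G$. The long exact sequences of the stratification now give the following lemma. Its first part contains Mondello's bound for rational coefficients.

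\begin{lemma}\label{lem:strata}
\leavevmode
\begin{enumerate}
\item Let $Z\subset U$ be a locally closed union of strata. Then $H_c^i(Z,\mathcal F)=0$ for $i<j$ and for every sheaf $\mathcal F$ of $\Q$-vector spaces on the orbifold $Z$ that is a local system on each stratum.
\item If $V\subset U$ is an open union of strata, then $H_c^j(V)\to H_c^j(U)$ is injective.
\item We have $b(g,n,k)\leq\sum_{r(G)=k}\dim\bigl(\bigotimes_vP(h_v,m_v)\bigr)^{\Aut(G)}$.
\end{enumerate}
\end{lemma}

If $j=0$, then $b=1$. If $j=1$, the complement of $U$ consists of $t(g,n)$ points, so
\begin{equation}\label{eq:j1}
b(g,n,\chi-1)\geq t(g,n)-1 .
\end{equation}
The right side is positive unless $(g,n)$ is $(0,3)$ or $(1,1)$.

\subsection{Forgetting a point}

\begin{proposition}\label{prop:forget}
We have
\begin{align}
b(g,n+1,k+1)&\geq b(g,n,k),\label{eq:a}\\
b(g,n+1,k)&\geq(n-1)\,b(g,n,k).\label{eq:b}
\end{align}
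\end{proposition}

\begin{proof}
Let $\pi\colon V\to U$ be the universal curve, viewed as an open part of $\M_{g,n+1}$. The sheaves $R^q\pi_*\Q$ are local systems on the strata. By the Leray spectral sequence and Lemma~\ref{lem:strata}(1), $H_c^j(V)=H_c^j(U)$. Since $V$ is open in $\M_{g,n+1}^{\leqslant k+1}$, Lemma~\ref{lem:strata}(2) gives \eqref{eq:a}.

Let $Z\subset V$ be the disjoint union of the $n$ sections and the locus of nodes. Then $\dim H_c^j(Z)\geq n\,b(g,n,k)$. The exact sequence
\[
H_c^j(V)\to H_c^j(Z)\to H_c^{j+1}(V\setminus Z)
\]
shows that the last group has dimension at least $(n-1)\,b(g,n,k)$. As $V\setminus Z$ is open in $\M_{g,n+1}^{\leqslant k}$, Lemma~\ref{lem:strata}(2) gives \eqref{eq:b}.
\end{proof}

\subsection{A Constructible Sheaf}\label{sec:local}
Suppose $k<\chi$. Call a graph of type $(g,n)$ \textbf{minimal} if it has $k+1$ vertices, all of them rational. Such graphs are obtained by contracting edges of a spanning tree in a trivalent graph. A minimal graph $G'$ has $g+k$ edges, and contracting any one of them lowers $r(G')$ to $k$. Hence $U\cup M_{G'}$ is open, and $M_{G'}$ is closed in it of codimension $g+k$.

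\begin{proof}[Proof of Corollary~\ref{cor}]
The case $k=\chi$ is clear. Otherwise put $c=g+k$. A transverse slice to $M_{G'}$ in an \'etale chart gives a smooth affine variety $V$ of dimension $c$, mapping to $\M_{g,n}$, in which the preimage of $U$ is the complement of a point $x$. The map $f\colon V\setminus\{x\}\to U$ is affine. Since $H^{2c}(V)=0$, the group $H^{2c-1}(V\setminus\{x\})$ is non-zero. So $H^p(U,R^qf_*\Q)\neq0$ for some $p+q=2c-1$. By Artin's vanishing theorem, $R^qf_*\Q$ has support of dimension at most $c-q$. Thus $\ce(U)\geq p-(c-q)=c-1$.
\end{proof}

\section{Cohomology Computations}

\subsection{Tori}
At a zero-dimensional stratum of $\M_{h,I}$, the smoothing parameters $t_e$ of the nodes are local coordinates. For small $\varepsilon$, the equations $|t_e|=\varepsilon$ define a torus in $M_{h,I}$. An ordering of the nodes orients it.

Let $x_1\cdots x_m$ be an ordering of $I$, with $m\geq3$. In genus $0$, take the chain of rational curves with $x_1,x_2$ on the first component, $x_3$ on the second, and so on, ending with $x_{m-1},x_m$. Order its nodes along the chain. This defines
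\[
T(x_1\cdots x_m)\in H_{m-3}(M_{0,I}).
\]
In genus $1$, take the cycle of $m$ rational curves carrying $x_1,\dots,x_m$ in turn. Order its nodes around the cycle, starting with the one between $x_m$ and $x_1$. This defines
\[
N(x_1\cdots x_m)\in H_m(M_{1,I}).
\]

The next lemma is an explicit form of the known description of $H_{m-3}(M_{0,m})$ by the Lie operad \cite{Ge}. The differential forms in its proof are the cell forms of \cite{BCS}.

\begin{lemma}\label{lem:zero}
There is an equivariant isomorphism $\Phi\colon H_{m-3}(M_{0,I})\to\mathcal L(I)$ with $\Phi(T(W))=\Lambda(W)$ for every ordering $W$. For fixed $p,q\in I$ the classes $T(pwq)$ form a basis. The coefficient of $T(pwq)$ in a class $\gamma$ is the coefficient of $(pwq)$ in $\Phi(\gamma)$.
\end{lemma}

\begin{proof}
The form
\[
\frac{dz_{x_1}\wedge\dots\wedge dz_{x_m}}{(z_{x_2}-z_{x_1})(z_{x_3}-z_{x_2})\cdots(z_{x_1}-z_{x_m})}
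\]
is invariant under $PGL_2$. Contracting it with a fixed generator of $\bigwedge^3\mathfrak{sl}_2$ gives a holomorphic top form $\Omega(x_1\cdots x_m)$ on $M_{0,I}$. Under rotation it changes sign as a cyclic word does. So
\[
\Phi(\gamma)=\sum_W\Bigl(\int_\gamma\Omega(W)\Bigr)(W),
\]
summed over the cyclic orders of $I$, is well defined and equivariant.

We evaluate it on $T(12\cdots m)$. Set $z_1=0$, $z_{m-1}=1$ and $z_m=\infty$. The torus is then $|z_i|=\varepsilon^{m-1-i}$ for $2\leq i\leq m-2$. Let $\sigma\in S_{m-1}$. Up to a non-zero constant independent of $\sigma$, the period of $\Omega(\sigma_1\cdots\sigma_{m-1}m)$ is $\sgn(\sigma)$ times the coefficient of $(z_2\cdots z_{m-1})^{-1}$ in
\[
\prod_{i=1}^{m-2}(z_{\sigma_{i+1}}-z_{\sigma_i})^{-1},
\]
expanded for $0=|z_1|\ll|z_2|\ll\dots\ll|z_{m-1}|$. This coefficient vanishes unless the largest variable occurs in only one factor, that is, unless $m-1$ is at an end of $\sigma$. That factor contributes $+1$ at the right end and $-1$ at the left end. By induction we get the coefficient of $\sigma$ in the ordinary iterated commutator, and the factor $\sgn(\sigma)$ converts this to the bracket of odd letters. After rescaling $\Phi$, we have $\Phi(T(W))=\Lambda(W)$.

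The coefficient of $(pw'q)$ in $\Lambda(pwq)$ is $1$ if $w'=w$ and $0$ otherwise. Since $\dim H_{m-3}(M_{0,I})=(m-2)!$, all the assertions follow.
\end{proof}

Rotating an ordering multiplies $N$ by $(-1)^{m-1}$, and reversing it multiplies $N$ by $\epsilon_m$. So $N$ defines an equivariant map $\mathcal C(I)\to H_m(M_{1,I})$ with $N\circ\rho=N$. The next lemma can also be read off from \cite{CGP}.

\begin{lemma}\label{lem:one}
For $m\geq3$, the map $N$ is injective on the $\rho$-invariant part of $\mathcal C(I)$.
\end{lemma}

\begin{proof}
For an ordering $W'$, consider the curves $\C/(\Z+i\lambda\Z)$, $\lambda>0$, with the marked points placed at $0=u_1<\dots<u_m<1$ in the order $W'$. They form a real $m$-cell that maps properly to $M_{1,I}$. The torus $N(W)$ consists of the curves $\C^*/q^\Z$ with marked points $1,t_1,t_1t_2,\dots,t_1\cdots t_{m-1}$, where $q=t_0t_1\cdots t_{m-1}$ and $|t_i|=\varepsilon$.

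Suppose that such a curve lies in the cell. For small $\varepsilon$ the unit circle is a shortest closed geodesic, so it is parallel to a side of the rectangle. The other side is then radial, and $q>0$. The marked points have different absolute values modulo $q$, so the geodesic containing them is the radial one. Thus every $t_i$ is positive, and $W'$ agrees with $W$ up to rotation and reversal. In that case the cell is locally $\{t_i>0\}$, and it meets the torus once, transversally. So the $(m-1)!/2$ different tori are linearly independent.
\end{proof}

\subsection{A connecting homomorphism}
Let $j\geq2$, and let $S$ be the disjoint union of the strata of the minimal graphs. It is closed in the open set $U\cup S$, so we have a map
\[
\delta\colon H_c^{j-1}(S)\to H_c^j(U).
\]
We use only minimal graphs $G'$ in which every vertex is trivalent but one, the \textbf{centre}. Its set of flags $I'$ has $j+2$ elements. By Poincar\'e duality, the corresponding summand of $H_c^{j-1}(S)$ is
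\[
H_c^{j-1}(M_{G'})=H_{j-1}(M_{0,I'})^{\Aut(G')} .
\]

To detect the image of $\delta$, take a graph $G$ whose vertices are trivalent apart from a centre of genus $h\in\{0,1\}$ with set of flags $I$, where $\dim M_{h,I}=j$. Then $r(G)=k$. Let $\xi\colon\M_{h,I}\to\M_{g,n}$ be the gluing map, which is finite. Every degeneration in genus $0$ or $1$ raises the number of rational components, so $\xi^{-1}(U)=M_{h,I}$. Counting edges shows that $\xi^{-1}(S)$ is a union of strata $D$ of codimension one. By naturality,
\begin{equation}\label{eq:tube}
\xi^*\delta(\alpha)=\sum_D\delta_D\bigl(\xi^*\alpha|_D\bigr)\quad\text{in }H_c^j(M_{h,I}).
\end{equation}
Here $\delta_D$ is the connecting map for $D\subset M_{h,I}\cup D$. Under Poincar\'e duality it is, up to sign, the tube map $H_{j-1}(D)\to H_j(M_{h,I})$, which sends a cycle to the normal circle bundle over it.

\begin{proposition}\label{prop:elliptic}
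Let $j\geq3$. Suppose that the centre of $G'$ has $\ell\geq1$ loops and $s$ other flags, so that $j=2\ell-2+s$. Let $A\subset S_s$ be the group by which $\Aut(G')$ permutes these $s$ flags. Then
\[
b(g,n,k)\geq\sum_{G'}\rk(\ell,s,A),
\]
where the sum is over the isomorphism classes of such $G'$.
\end{proposition}

\begin{proof}
Let $G$ be obtained by contracting one loop $\{p,q\}$ at the centre, so that $h=1$ and $I'=I\sqcup\{p,q\}$. The only stratum $D$ in \eqref{eq:tube} is that of irreducible nodal curves, and it maps to $M_{G'}$. So $\xi^*\delta$ vanishes on all the other summands. It is enough to show that its rank on the summand of $G'$ is $\rk(\ell,s,A)$.

The group $\Aut(G')$ acts on $I'$ through $B_\ell\times A$. Write an invariant class as $\gamma=\sum_wc_wT(pwq)$, and put $\theta(\gamma)=\sum_wc_w(w)\in\mathcal C(I)$. The tube over $T(pwq)$ is $N(w)$. So $\xi^*\delta(\gamma)$ is a fixed non-zero multiple of $N(\theta(\gamma))$.

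Reversing the order of the $j-1$ nodes gives $T(qwp)=\epsilon_jT(p\bar wq)$. As $\gamma$ is invariant under the exchange of $p$ and $q$, the element $\theta(\gamma)$ is $\rho$-invariant. By Lemma~\ref{lem:one}, $\xi^*\delta$ has the same rank as $\theta$.

By Lemma~\ref{lem:zero}, $c_w$ is the coefficient of $(pwq)=(-1)^{j+1}(qpw)$ in $\Phi(\gamma)$. By invariance, the $2\ell$ oriented loops contribute equally to $\Delta\Phi(\gamma)$. Hence the image of $\theta(\gamma)$ in $\mathcal D(\ell-1,s,A)$ is $\pm\frac1{2\ell}\Delta\Phi(\gamma)$. Now $\theta(\gamma)$ is invariant under $B_{\ell-1}\times A$, and invariants map isomorphically onto coinvariants. So $\theta$ has rank $\rk(\ell,s,A)$.
\end{proof}

For $j=2$ and $j=3$ we also need a rational centre.

\begin{proposition}\label{prop:rational}
We have $b(2,2,2)\geq1$. For $j=2,3$ we have $b(3,1,5-j)\geq1$, and $b(g,0,2g-2-j)\geq t(g-3,1)$ for $g\geq4$.
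\end{proposition}

\begin{proof}
Let $h=0$. Let $D$ be the stratum on which two flags $p,q$ split off to a trivalent vertex, and call the new flag of the centre $u$. The tube map sends $T(uw)$ to $T(pqw)$. By Lemma~\ref{lem:zero}, the coefficient of a cyclic word $W$ in the tube over $\gamma$ is zero unless $p$ and $q$ are adjacent in $W$. If they are, it equals, up to sign, the coefficient in $\gamma$ of the word obtained by merging them into $u$. Here we identify classes with their images under $\Phi$.

For $j=2$, let the centre of $G$ have flags $z,a,a',e,e'$, and take $W=(zaa'ee')$. Join $a$ to $a'$. In type $(2,2)$, let $z$ be a leg, and join $e,e'$ to a vertex carrying the other leg. In the other types, attach a tail of genus $g-3$ to $z$, and join $e,e'$ to two vertices connected by a double edge. Let $G'$ be obtained by splitting off $\{z,a\}$, and take the invariant class
\[
\Phi(\gamma)=\bigl([u,a']\,[e,e']\bigr).
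\]

For $j=3$, take $W=(t_1zaa't_2t_3)$. Join $a$ to $a'$, attach a tripod to $t_1,t_2,t_3$, and attach a tail of genus $g-3$ to $z$. Let $G'$ be obtained by splitting off $\{t_1,z\}$, and take the invariant class
\[
\Phi(\gamma)=\bigl(u\,[[a,a'],[t_2,t_3]]\bigr).
\]

In both cases the centre of $G'$ meets no leg and no separating edge. So a pair whose splitting gives a graph isomorphic to $G'$ must contain $z$. Of the two pairs containing $z$ that are adjacent in $W$, one leaves a loop at the centre and the other does not. Thus only the chosen pair contributes to the coefficient of $W$ in \eqref{eq:tube}, and this coefficient is $\pm1$.

The tail can be recovered from $G'$. The same argument therefore shows that this coefficient vanishes on the classes built from any other tail. So the classes for different tails are independent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: non-vanishing}
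We have already treated $j\leq1$. The triples with $g+n\leq3$ that this leaves are exactly those in \eqref{eq:exc}. So assume $g+n\geq4$ and $j\geq2$.

If $k=0$, apply Proposition~\ref{prop:elliptic} to the graph with one vertex, $g$ loops and $n$ legs. Lemma~\ref{lem:words}(1) gives $b(g,n,0)\neq0$.

By \eqref{eq:j1} and \eqref{eq:b}, the numbers $b(0,n,1)$ and $b(1,3,1)$ are non-zero. Using \eqref{eq:a}, we are reduced to $2\leq j<\chi$ in the types $(2,2)$, $(3,1)$, and $(g,0)$ with $g\geq4$. Proposition~\ref{prop:rational} covers $j=2$, and also $j=3$ outside type $(2,2)$. In the remaining cases we apply Proposition~\ref{prop:elliptic} to the following graphs.
\[
\begin{array}{c|c|c|l|c}
(g,n)&j&\ell&\text{attached to the other flags of the centre}&A\\\hline
(2,2)&3&1&\text{two legs and a tail of genus }1&\{1\}\\
(3,1),\ (g,0)&\text{even},\ \geq4&j/2-1&\text{a tripod and a tail of genus }g-\ell-2&S_3\\
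(g,0)&\text{odd},\ \geq5&(j+1)/2&\text{a tail of genus }g-\ell&\{1\}
\end{array}
\]
The ranks are positive by Lemma~\ref{lem:words}(1) and (2). \qed

\subsection{Proof of Theorem~\ref{thm:main}: the exceptions}
We show that every term in Lemma~\ref{lem:strata}(3) vanishes. In all eight cases $\chi\leq4$, so we first find $P(h,m)$ for $h\geq1$ and $2h-2+m\leq4$.

We know that $P(2,0)=P(3,0)=0$. The dual of $P(2,1)$ is $H^5(M_{2,1})=H^3(M_2)=0$. The dual of $P(2,2)$ is $H^3(\Gamma_{2,0},H^3(F))$, where $F$ is the square of the curve minus the diagonal. Here $H^3(F)$ is a quotient of $H^3$ of the square, so the hyperelliptic involution acts on it by $-1$. Hence $P(2,2)=0$.

The dual of $P(1,m)$ is $H^1(SL_2(\Z),H^{m-1}(F))$, where $F$ is now the space of $m-1$ distinct ordered points on a once-punctured torus. By the spectral sequence of \cite{To}, $H^{m-1}(F)$ has a filtration whose graded module is a subquotient of a sum of powers $V^{\otimes i}$ of the standard representation. There is one power $V^{\otimes i}$ for each element of $S_{m-1}$ with $i$ cycles. For $i\leq3$ the group $H^1(SL_2(\Z),V^{\otimes i})$ is zero, except that it has dimension one for $i=2$. So $P(1,m)$ has dimension at most $0,0,1,3$ for $m=1,2,3,4$. By Lemma~\ref{lem:one}, $P(1,3)$ and $P(1,4)$ are spanned by the classes $N(W)$.

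Suppose that $G$ has a vertex of positive genus. We need only consider vertices of type $(1,3)$ or $(1,4)$.
\begin{itemize}
\item A vertex of type $(1,3)$ either has a loop or is joined by three edges to a trivalent vertex. So an automorphism transposes two of its flags and acts trivially on the other tensor factor, if there is one. It acts on $P(1,3)$ by $\epsilon_3=-1$.
\item A vertex of type $(1,4)$ has two loops. The coinvariants are spanned by $N(xxyy)$ and $N(xyxy)$. The first is zero by reversal, and the second by rotation.
\end{itemize}

Graphs with only rational vertices occur for $(2,1,1)$, $(3,0,1)$ and $(3,0,2)$. We use the following decompositions into irreducible representations \cite{Ge}:
\[
P(0,4)=[2,2],\qquad P(0,5)=[3,1,1],\qquad P(0,6)=[4,1,1]+[3,3]+[2,2,1,1].
\]
An irreducible representation of $S_{2\ell}$ has $B_\ell$-invariants only if all its parts are even. So $P(0,6)^{B_3}=0$. Also $P(0,5)^{B_2}=0$, because $[3,1,1]$ restricts to $[3,1]+[2,1,1]$. This settles $(3,0,1)$ and $(2,1,1)$.

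For $(3,0,2)$ the two vertices have valences $5,3$ or $4,4$. In the first case the symmetry group at the larger vertex is $B_2$ or $S_3\times S_2$, and neither has invariants in $[3,1,1]$. In the second case the vertices are joined by four edges, or by two edges with a loop at each vertex. In both graphs, the automorphisms fixing the two vertices have a one-dimensional space of invariants in $P(0,4)\otimes P(0,4)$, spanned by a symmetric tensor. Exchanging the vertices acts on it by $-1$, since $P(0,4)$ has odd degree. \qed

\subsection{Proof of Theorem~\ref{thm:growth}}
We begin with the lower bound. For $j=1$ it follows from \eqref{eq:j1} and Lemma~\ref{lem:count}. If $j\geq2$ and $n\geq5$, then $b(g,n,k)\geq(n-2)\,b(g,n-1,k)$ by \eqref{eq:b}. Repeating this, we may assume that $n\leq4$. Theorem~\ref{thm:main} covers the finitely many cases with $g\leq3$. For $g\geq4$, \eqref{eq:a} reduces us to $k=0$ or $n=0$, and we must show that $b\succeq g!$.

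For $k=0$ use Proposition~\ref{prop:elliptic} and Lemma~\ref{lem:words}(1) and (3). For $n=0$ and $j=2,3$, use Proposition~\ref{prop:rational} and Lemma~\ref{lem:count}. For $n=0$ and $4\leq j<\chi$, take the graphs in the table above and let the tail vary. Its genus $h$ satisfies $\ell+h\geq g-2$, and different tails give different graphs. Thus
\[
b\ \geq\ \rk(\ell,s,A)\,t(h,1)\ \succeq\ \ell!\,h!\ \succeq\ g! .
\]

For the upper bound we use a theorem of Broaddus \cite{Br}: for $h\geq1$, the virtual dualizing module $\mathrm{St}$ of $\Gamma_{h,1}$ is generated by one element.

\begin{lemma}\label{lem:gen}
The $S_m$-module $P(h,m)$ is generated by at most $2^{2h+m}$ elements.
\end{lemma}

\begin{proof}
For $h=0$ one element suffices, by Lemma~\ref{lem:zero}. Let $h,m\geq1$, and let $F$ be the space of $m-1$ distinct ordered points on a once-punctured curve of genus $h$. It is affine of dimension $m-1$. The dual of $P(h,m)$ is therefore
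\[
H^{4h-3}\bigl(\Gamma_{h,1},H^{m-1}(F)\bigr)=\bigl(\mathrm{St}\otimes H^{m-1}(F)\bigr)_{\Gamma_{h,1}} .
\]
By Broaddus's theorem this is an $S_{m-1}$-equivariant quotient of $H^{m-1}(F)$. Dually, $P(h,m)$ embeds in $H_c^{m-1}(F)$.

Cut the punctured curve into an open disc along $2h$ disjoint arcs, and stratify $F$ according to the set of points lying in the disc. A stratum with $i\geq1$ such points is a product of the configuration space of $i$ points in $\C$ with a union of cells of dimension $m-1-i$. It has no compactly supported cohomology below degree $m$. So $H_c^{m-1}(F)$ embeds in $H_c^{m-1}$ of the closed stratum, where all the points lie on the arcs. That stratum is a disjoint union of cells, permuted freely by $S_{m-1}$ with $\binom{2h+m-2}{m-1}$ orbits. The lemma follows by semisimplicity.
\end{proof}

By Lemmas~\ref{lem:strata}(3) and~\ref{lem:gen}, $b(g,n,k)$ is at most the number of isomorphism classes of stable graphs of type $(g,n)$ in which each vertex is given an ordering of its flags and one of $2^{2h_v+m_v}$ labels. Choose a rooted spanning tree of such a graph, and list the vertices in depth-first order. The decorated graph is determined by the following data:
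\begin{itemize}
\item the list of genera, valences and labels of the vertices;
\item for each flag, whether it is a leg, leads to the parent, leads to a child, or lies on an edge outside the tree;
\item the numbering of the legs, and the matching of the at most $2g$ flags on edges outside the tree.
\end{itemize}
Since $\sum_v(2h_v+m_v)\leq3\chi\leq6(g+n)$, the first two items allow at most $C^{g+n}$ choices, for an absolute constant $C$. The third allows at most $n!\,2^gg!$. \qed

\subsection{The hyperelliptic locus}
The same connecting map extends \cite[Lemma~1.5]{Ch} to $k>0$. Let $\Hb_g^{\leqslant k}$ be the hyperelliptic locus in $\M_g^{\leqslant k}$, and let $V$ be its preimage in $\M_{0,2g+2}$. Let $\mathcal E$ be the direct image of the constant sheaf on $V$.

\begin{proposition}
For $g\geq2$ and $0\leq k\leq g-1$ we have $H^{3g-2+k}(\Hb_g^{\leqslant k},\mathcal E)\neq0$.
\end{proposition}

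\begin{proof}
By Poincar\'e duality on $V$, we must show that $H_c^{g-k}(V)\neq0$. Take a path with $k+1$ vertices and a leg at each end. Attach to it $g$ vertices with two legs each, at least one at every vertex of the path. The resulting tree $G'$ has $g+k$ edges. The corresponding hyperelliptic curves have $k+1$ components, all rational, and one node for each edge of $G'$ \cite[Algorithm~3.2]{Ch}. So $M_{G'}$ lies outside $V$, and $V\cup M_{G'}$ is open.

Let $G$ be obtained by contracting one of the $g$ added edges. Curves in $V$ have at most $g+k-1$ nodes \cite[Proposition~3.4]{Ch}, so $M_G$ is closed in $V$. The composite
\[
H_c^{g-k-1}(M_{G'})\to H_c^{g-k}(V)\to H_c^{g-k}(M_G)
\]
corresponds to the tube map. On one factor of the stratum this is $T(uw)\mapsto T(pqw)$, and on the others it is the identity. It is non-zero by Lemma~\ref{lem:zero}.
\end{proof}

\end{document}
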